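\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,esint,geometry}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{algo}{Algorithm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\qo}{\mathring{q}}
\newcommand{\rr}{r_*}
\newcommand{\rss}{r_{**}}
\newcommand{\nA}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\step}[1]{\smallskip\noindent\emph{Step #1:}}

\title{A short proof of the near-optimality of artificial boundary conditions for three dimensional random elliptic media}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
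Lu, Otto and Wang devised a boundary condition for computing the field of a charge distribution of size $\ell$ in a three dimensional random medium of finite range of dependence that is known only in a box of size $L$. With overwhelming probability its error is of order $(\ell/L)^3L^{-\beta}$, where $\beta$ can be taken arbitrarily close to the optimal value $\frac32$.

We give a short, purely elliptic proof of this theorem. From homogenization theory it takes only the large-scale Lipschitz estimate and the CLT scaling of the first-order corrector. An algebraic identity reduces the second-order corrector to a single product of first-order quantities, which is localized by Caccioppoli's inequality. The effective multipoles are then found by duality. We also correct the relation between $\beta$ and the massive parameter of the algorithm, and show that the correction is necessary.
\end{abstract}

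\tableofcontents

\section{Introduction and Main Results}

Let the conductivity of a medium be given by a measurable field $a$ of symmetric matrices on $\R^3$ with
\begin{equation}\label{eq:ell}
\lambda|\xi|^2\le \xi\cdot a(x)\xi\le|\xi|^2\qquad\text{for all }x,\xi\in\R^3 .
\end{equation}
Let $g=\hat g(\cdot/\ell)$, where $\hat g$ is a $C^2$ vector field supported in the unit ball. The neutral charge $\nabla\cdot g$ generates the potential $u$, the solution with $u\in L^6$ and $\nabla u\in L^2$ of
\begin{equation}\label{eq:u}
-\nabla\cdot a\nabla u=\nabla\cdot g\qquad\text{in }\R^3 .
\end{equation}
The field $a$ is drawn from a stationary ensemble $\langle\cdot\rangle$ of unit range: its restrictions to sets at distance larger than $1$ are independent.

How well can $\nabla u$ be computed from the restriction of $a$ to $Q_{2L}:=(-2L,2L)^3$? Zero Dirichlet data on $\partial Q_L$ give an error of order $(\ell/L)^3$. Lu and Otto \cite[Theorem 2]{LO} showed that, in general, no method gains more than the Central Limit Theorem (CLT) factor $L^{-3/2}$ over this. Lu, Otto and Wang \cite{LOW} showed that the following algorithm gains almost that much. We sum over repeated indices, and fix a $C^2$ function $\hat\omega$ supported in the unit ball with $\int\hat\omega=1$.

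\begin{algo}[\cite{LOW}]\label{alg}
Given $\varepsilon\in(0,1)$, set $T=L^{2(1-\varepsilon)}$ and $\omega=L^{-3}\hat\omega(\cdot/L)$.
\begin{enumerate}
\item With $q_i^{(L)}:=a(e_i+\nabla\phi_i^{(L)})$, solve in turn, each time with zero Dirichlet data,
\begin{align*}
\tfrac1T\phi_i^{(L)}-\nabla\cdot a\nabla\phi_i^{(L)}&=\nabla\cdot ae_i&&\text{in }Q_{2L},\\
\tfrac1T\sigma_{ijk}^{(L)}-\Delta\sigma_{ijk}^{(L)}&=\partial_jq_{ik}^{(L)}-\partial_kq_{ij}^{(L)}&&\text{in }Q_{7L/4},\\
\tfrac1T\psi_{ij}^{(L)}-\nabla\cdot a\nabla\psi_{ij}^{(L)}&=\nabla\cdot(\phi_i^{(L)}a-\sigma_i^{(L)})e_j&&\text{in }Q_{3L/2}.
\end{align*}
Set $\D^{(L)}:=\phi_i^{(L)}\partial_i+\psi_{ij}^{(L)}\partial_{ij}$.
\item Set $a_h^{(L)}e_i:=\int\omega q_i^{(L)}$, and let $G_h^{(L)}$ be the fundamental solution of $-\nabla\cdot a_h^{(L)}\nabla$.
\item Set $\xi_i^{(L)}:=\int g\cdot\nabla\phi_i^{(L)}$. For $(i,j)\in\mathcal J:=\{(1,2),(1,3),(2,3),(2,2),(3,3)\}$ set
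\[
v_{ij}^{(L)}:=(1-\tfrac12\delta_{ij})\Big(x_ix_j-\frac{a^{(L)}_{hij}}{a^{(L)}_{h11}}x_1^2\Big)\quad\text{(no sum)},\qquad
c_{ij}^{(L)}:=-\int g\cdot\nabla\D^{(L)}v_{ij}^{(L)} .
\]
\item Set $u_h^{(L)}:=G_h^{(L)}*\nabla\cdot g+\xi_i^{(L)}\partial_iG_h^{(L)}+\sum_{\mathcal J}c_{ij}^{(L)}\partial_{ij}G_h^{(L)}$, and solve
\[
-\nabla\cdot a\nabla u^{(L)}=\nabla\cdot g\ \text{ in }Q_L,\qquad u^{(L)}=(1+\D^{(L)})u_h^{(L)}\ \text{ on }\partial Q_L .
\]
\end{enumerate}
\end{algo}

Our purpose is to give a short proof of their main result, \cite[Theorem 1.2]{LOW}.

\begin{theorem}\label{thm:main}
Let $\langle\cdot\rangle$ be a stationary unit-range ensemble of fields satisfying \eqref{eq:ell}, and let $0<\beta<\frac32$. Run Algorithm \ref{alg} with any $\varepsilon$ such that
\begin{equation}\label{eq:eps}
\beta<\tfrac32(1-\varepsilon).
\end{equation}
There is a random radius $\rss$ with $\langle\exp(\rss^\beta)\rangle\le C$ and the following property. If $L/C\ge\ell\ge C$, then conditionally on $\ell\ge\rss$, with probability at least $1-\exp(-L^{1/C})$,
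\begin{equation}\label{eq:main}
\Big(\fint_{B_R}|\nabla(u^{(L)}-u)|^2\Big)^{\frac12}\le C\Big(\frac\ell L\Big)^3\Big(\frac{\rss}L\Big)^\beta\qquad\text{for all }R\in[\rss,L].
\end{equation}
The constant $C$ depends only on $\lambda$, $\beta$, $\varepsilon$, $\hat g$ and $\hat\omega$.
\end{theorem}

The proof gives slightly more. The radius $\rss$ can be taken to be the radius of the large-scale Lipschitz estimate, so that $\langle\exp(\rss^2)\rangle\le C$. The factor $\rss^\beta$ in \eqref{eq:main} and the conditioning can both be dropped.

\begin{remark}[Comparison with the printed algorithm]
Two formulas of \cite[Algorithm 1]{LOW} are written above as their derivation in \cite[Section 2.1]{LOW} requires. The fundamental solution carries its normalizing determinant, and only the part of $\psi^{(L)}_{ij}$ that is symmetric in $i,j$ enters $c^{(L)}_{ij}$.

A more substantial point is that \cite{LOW} sets $\varepsilon=\frac32-\beta$, which violates \eqref{eq:eps}. The choice $\varepsilon=\frac12(\frac32-\beta)$, for instance, is admissible. The proof in \cite{LOW} also needs \eqref{eq:eps}. Step 2 of its Section 5.1 estimates the probability that a quantity of size $T^{-3/4}$ exceeds $L^{-\beta}$, and the ratio of these two numbers is inverted there. In fact, apart from the endpoint, Theorem \ref{thm:main} covers all pairs $(\beta,\varepsilon)$ for which its conclusion can hold:
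\end{remark}

\begin{proposition}\label{prop:sharp}
Let $\lambda=\frac14$ and $\int\hat g\neq0$. If $\beta>\frac32(1-\varepsilon)$, in particular if $\varepsilon=\frac32-\beta$, then there is no constant $C$ for which the conclusion of Theorem \ref{thm:main} holds for all ensembles.
\end{proposition}

\noindent This is proved in Appendix \ref{app} and is not used elsewhere.

\smallskip
Let us compare the two proofs of Theorem \ref{thm:main}. In \cite{LOW}, the semigroup theory of \cite{GO} is first extended to approximately local initial data. The second-order corrector is written as a sum of double and triple time integrals, which are estimated in seven regimes. A second-order flux corrector is then estimated, and the growth bounds are fed into the multipole theory of \cite{BGO20}. None of these steps is needed here, for three reasons.
\begin{itemize}
\item The theorem tolerates a loss of $L^{\delta}$ and asks only for a stretched exponential probability. So one massive second-order corrector, estimated up to logarithms, is enough.
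\item An exact identity shows that the only stochastic cancellation needed beyond the first-order theory concerns the product of the corrector and its flux. The rate required is far below the CLT rate, and Caccioppoli's inequality provides it.
\item Testing the equation for $u$ with a two-scale expansion produces the dipole and the quadrupole as Taylor coefficients.
\end{itemize}
No result of \cite{LOW} or \cite{BGO20} is used. We do not recover the logarithm-free estimates on second-order correctors in \cite{LOW}, which are of independent interest.

\subsection*{Related Works}
Stochastic homogenization goes back to Kozlov \cite{K} and to Papanicolaou and Varadhan \cite{PV}. Large-scale regularity is due to Avellaneda and Lin \cite{AL} for periodic media and to Armstrong and Smart \cite{AS} for random media. For finite range of dependence, the CLT scaling of first-order correctors was proved by Armstrong, Kuusi and Mourrat \cite{AKM17,AKM19} and by Gloria and Otto \cite{GO}. Second-order correctors were estimated under functional inequalities in \cite{Gu,BFFO}. Effective dipoles and multipoles were introduced by Bella, Giunti and Otto \cite{BGO15,BGO20} and turned into boundary conditions in \cite{LO,LOW}. Clozeau and Wang \cite{CW} treat correlated Gaussian media, again by semigroups and multipole theory. We know of no proof of Theorem \ref{thm:main} other than that of \cite{LOW}.

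Several of our tools are adapted from earlier work, although we prove them in the form needed. The flux corrector $\sigma$ is that of \cite{GNO}. The two-scale formula \eqref{eq:twoscale}, and the fact that the constant tensor $K$ drops out of it for symmetric $a$, are known; see \cite{BFFO,BGO20}. Identity \eqref{eq:comm} is a massive, second-order form of the calculation behind the homogenization commutator \cite{DGO,DO,GO}. Approximation by local fields followed by summation of independent variables is the scheme of \cite{AKM17,GO}. Lemma \ref{lem:crit} is a variant of the multiscale Poincar\'e inequality of \cite{AKM19}. Lemmas \ref{lem:first}, \ref{lem:lip} and \ref{lem:mass} are standard in substance, and Lemma \ref{lem:weak} is akin to the inner regularity estimate of \cite[Lemma 4]{BGO15}. Duality is a classical route to far-field estimates. The notation $\prec$ is modelled on \cite{EKY}.

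\section{Ideas Behind the Proof}

\subsection{Correctors, Homogenized Coefficients and Fluxes}
We first fix notation. Throughout,
\[
r:=\sqrt T=L^{1-\varepsilon},\qquad L\ge C,\qquad 1\le\ell\le L/4 .
\]
The letter $C$ and the symbol $\lesssim$ refer to constants as in Theorem \ref{thm:main}. We write $[f]_s:=(\fint_{B_s}|f|^2)^{1/2}$. The centered Gaussian density with covariance $s^2\,\mathrm{Id}$ is denoted by $\Gamma_s$, so that $\partial_s\Gamma_s=s\Delta\Gamma_s$ and $\Gamma_s*\Gamma_t=\Gamma_{\sqrt{s^2+t^2}}$.

For a random variable $X$ and a number $M>0$ we write
\[
X\prec M\qquad\text{if}\qquad\langle|X|^m\rangle^{1/m}\le(m\log L)^CM\quad\text{for all }m\ge2 .
\]
For a random field $f$, ``$f\prec M$ in $U$'' means $\|f\|_{L^2(U\cap B_1(x))}\prec M$ for all $x$. If $U$ is not mentioned, it is $\R^3$. The constant $C$ is always uniform in points and scales. We use the following rules freely. They follow from the inequalities of Minkowski and H\"older.
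\begin{itemize}
\item Bounds $\prec$ can be added and integrated. For random variables they can be multiplied.
\item If $f\prec M$ in $U$ and $\eta$ is deterministic, then $\|\eta f\|_{L^2(U)}\prec M(\int\sup_{B_1(x)}\eta^2\ud x)^{1/2}$. In particular $[f]_s\prec M$ if $s\ge1$ and $B_s\subset U$.
\item If $f\prec M$ and $k$ is deterministic, then $k*f\prec M\|k\|_{L^1}$. If also $f'\prec M'$, then
\begin{equation}\label{eq:prod}
\Gamma_s*|ff'|\prec MM'\quad\text{and}\quad\Gamma_s*\nabla(ff')\prec MM'/s\qquad\text{for }s\ge1 .
\end{equation}
\end{itemize}
Markov's inequality, with $m$ a small power of $L$, shows that for $\delta>0$ and $L\ge C_\delta$,
\begin{equation}\label{eq:tail}
X\prec M\quad\Longrightarrow\quad |X|\le L^\delta M\ \text{ with probability at least }1-\exp(-L^{1/C_\delta}).
\end{equation}

By the qualitative theory \cite{K,PV}, there are stationary, centered, square integrable gradient fields $\nabla\phi_i$ such that the fluxes $q_i:=a(e_i+\nabla\phi_i)$ are divergence free, and $\langle|e_i+\nabla\phi_i|^2\rangle\le1/\lambda$. The homogenized matrix, given by $a_he_i:=\langle q_i\rangle$, is symmetric and satisfies \eqref{eq:ell}. We set $\qo_i:=q_i-a_he_i$. From the quantitative theory we use two first-order results, both of which are also inputs of \cite{LOW}.

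\begin{theorem}\label{thm:input}
The following hold with $C=C(\lambda)$.
\begin{enumerate}
\item[(a)] \textup{(\cite[Theorem 1.2]{AS}, \cite[Theorem 3.3]{AKM19})} There is a random radius $\rr\ge1$ with $\langle\exp(\rr^2)\rangle\le C$ such that $[\nabla w]_s\le C[\nabla w]_S$ whenever $\rr\le s\le S$ and $\nabla\cdot a\nabla w=0$ in $B_S$.
\item[(b)] \textup{(\cite[Theorem 1]{AKM17}, \cite[Corollary 1]{GO})} For $s\ge C$ and $m\ge2$,\footnote{In \cite{AKM17} the kernel is the heat kernel of $a_h$. For $s\ge C$, $\Gamma_s$ is the convolution of such a kernel, of scale comparable to $s$, with a probability measure.}
\[
\big\langle|\Gamma_s*(\nabla\phi_i,\qo_i)(0)|^m\big\rangle^{1/m}\le Cm\,s^{-3/2}.
\]
\end{enumerate}
\end{theorem}

Stochastic cancellations enter the PDE estimates only through the following notion.

\begin{definition}
A random field $f$ is \emph{weakly small} if, componentwise, $f=f^0+\nabla\cdot f^1$ with $(rf^0,f^1)\prec r^{1/2}$.
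\end{definition}

\begin{lemma}\label{lem:crit}
If $f\prec1$ and $\Gamma_s*f\prec s^{-1/2}$ for $1\le s\le r$, then $f$ is weakly small.
\end{lemma}

\begin{lemma}\label{lem:first}
There are stationary potentials $\phi_i$ of the fields $\nabla\phi_i$, and stationary skew-symmetric matrix fields $\sigma_i=(\sigma_{ijk})_{jk}$ in $H^1_{\mathrm{loc}}$, such that
\begin{gather}
\partial_k\sigma_{ijk}=\qo_{ij},\qquad-\Delta\sigma_{ijk}=\partial_jq_{ik}-\partial_kq_{ij},\label{eq:sigma}\\
(\nabla\phi,\phi,\sigma)\prec1,\qquad\Gamma_s*(\phi,\sigma)\prec s^{-1/2}\quad\text{for }s\ge1 .\label{eq:first}
\end{gather}
In particular $\phi$ and $\sigma$ are weakly small.
\end{lemma}

\subsection{Massive Correctors and Effective Multipoles}
We never construct the second-order corrector itself. Instead, $\psi_{ij}$ denotes the whole-space solution, provided by Lemma \ref{lem:mass} below, of the massive equation
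\begin{equation}\label{eq:psi}
r^{-2}\psi_{ij}=\nabla\cdot p_{ij},\qquad p_{ij}:=a\nabla\psi_{ij}+(\phi_ia-\sigma_i)e_j .
\end{equation}
We write $p_{ijk}:=e_k\cdot p_{ij}$, and introduce the constants
\begin{equation}\label{eq:K}
K_{ijk}:=\langle\phi_i\qo_{kj}-\phi_k\qo_{ij}\rangle=-K_{kji}.
\end{equation}

\begin{proposition}\label{prop:psi}
We have $\nabla\psi\prec1$ and $\psi\prec r^{1/2}$, and $p-K$ is weakly small.
\end{proposition}

Let $\D:=\phi_i\partial_i+\psi_{ij}\partial_{ij}$, and define $G_h$, $v_{ij}$, $\xi_i$, $c_{ij}$ and $u_h$ by the formulas of Algorithm \ref{alg} with all superscripts $(L)$ removed. We measure far fields on the shell $\Sigma:=Q_L\setminus Q_{3L/4}$ and on the larger annulus $A:=\{L/2<|x|<2L\}$, by
\[
\|w\|_\Sigma:=\Big(\fint_\Sigma L^{-2}w^2+|\nabla w|^2\Big)^{\frac12},\qquad
\nA{w}:=\sum_{n=0}^4L^{n-1}\sup_A|\nabla^nw| .
\]
Since $|\nabla^nG_h(x)|\lesssim|x|^{-1-n}$,
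\begin{equation}\label{eq:G}
\ell^{-3}\nA{G_h*\nabla\cdot g}+\nA{\nabla G_h}+L\nA{\nabla^2G_h}\lesssim L^{-3}.
\end{equation}
From $(\phi,\nabla\phi,\nabla\psi)\prec1$ we therefore get
\begin{equation}\label{eq:uh}
\xi\prec\ell^3,\qquad c\prec\ell^4,\qquad\nA{u_h}\prec(\ell/L)^3 .
\end{equation}
The next proposition says that $u_h$ has the right dipole and quadrupole. The one after it says that the algorithm computes the ingredients of $u_h$ accurately.

\begin{proposition}\label{prop:multi}
We have $\|u-(1+\D)u_h\|_\Sigma\prec(\ell/L)^3r^{-3/2}$.
\end{proposition}

\begin{proposition}\label{prop:approx}
We have $a_h^{(L)}-a_h\prec r^{-3/2}$ and, in $Q_L$,
\[
\big(\tfrac1r(\phi^{(L)}-\phi),\nabla(\phi^{(L)}-\phi)\big)\prec r^{-3/2},\qquad
\big(\tfrac1r(\psi^{(L)}-\psi),\nabla(\psi^{(L)}-\psi)\big)\prec r^{-1/2}.
\]
\end{proposition}

\section{Strategy of the Proof}

\subsection{Cancellations in One Quadratic Field}
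Without cancellations, \eqref{eq:psi} gives only $\psi\prec r$. To gain the factor $r^{-1/2}$ we compare the flux $p$ with $a_h\nabla\psi$. The difference is given by the identity
\begin{equation}\label{eq:comm}
\begin{aligned}
p_{ijk}-e_k\cdot a_h\nabla\psi_{ij}={}&(\phi_i\qo_{kj}-\phi_k\qo_{ij})+(a_{hjk}\phi_i-\sigma_{ikj})+r^{-2}\phi_k\psi_{ij}\\
&-\nabla\cdot\big(\sigma_k\nabla\psi_{ij}+\phi_k\sigma_ie_j+\phi_kp_{ij}\big),
\end{aligned}
\end{equation}
which is verified in Section \ref{sec:psi}. On the right, $\psi$ occurs only under a divergence or with the factor $r^{-2}$, and there the crude bound suffices. The linear terms are covered by Lemma \ref{lem:first}. What remains is the following estimate. Apart from Theorem \ref{thm:input}, it is the only quantitative use of the finite range of dependence.

\begin{lemma}\label{lem:quad}
For $s\ge1$ we have $\Gamma_s*(\phi_i\qo_k-\langle\phi_i\qo_k\rangle)\prec s^{-1/2}$.
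\end{lemma}

\subsection{Other Technical Lemmas}
We need three elliptic estimates. The first adds a right-hand side to Theorem \ref{thm:input}(a), and the second adds a massive term.

\begin{lemma}\label{lem:lip}
Let $s\ge1$ and $S=2^ns$ with $n\ge0$ an integer. If $-\nabla\cdot a\nabla w=f+\nabla\cdot F$ in $B_S$, then
\[
[\nabla w]_s\lesssim\rr^{3/2}\Big([\nabla w]_S+\sum_{t=s,2s,\dots,S}\big(t[f]_t+[F]_t\big)\Big).
\]
The same holds for $a_h$ or $\mathrm{Id}$ in place of $a$, with $\rr=1$.
\end{lemma}

\begin{lemma}\label{lem:mass}
Let $b\in\{a,a_h,\mathrm{Id}\}$, and let $(rf,F)\prec M$ in an open set $U$. Suppose that
\[
r^{-2}w-\nabla\cdot b\nabla w=f+\nabla\cdot F\quad\text{and}\quad w\prec L^{10}M\qquad\text{in }U .
\]
Then $(w/r,\nabla w)\prec M$ in $\{x:B_{L/4}(x)\subset U\}$. If $U=\R^3$, such a solution $w$ exists.
\end{lemma}

The third upgrades a weak bound on a solution to a strong one. Let $\mathcal Z$ be the set of $\zeta\in C_c^\infty(A)$ with $|\nabla^n\zeta|\le L^{-1-n}$ for $0\le n\le3$.

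\begin{lemma}\label{lem:weak}
If $z\in H^1(A)$ and $-\nabla\cdot a\nabla z=f+\nabla\cdot F$ in $A$, then
\[
\|z\|_\Sigma\lesssim L^{-3}\sup_{\zeta\in\mathcal Z}\Big|\int\zeta z\Big|+\Big(\fint_A|(Lf,F)|^2\Big)^{\frac12}.
\]
\end{lemma}

\section{Proofs}
The lemmas are proved last, and their proofs do not use the propositions.

\subsection{Proof of Theorem \ref{thm:main}}
By Proposition \ref{prop:approx} and \eqref{eq:tail}, the event $|a_h^{(L)}-a_h|\le\lambda/2$ has probability at least $1-\exp(-L^{1/C})$. On this event the algorithm is well defined. All random variables in this proof are understood to be multiplied by its indicator. Put $E:=(\ell/L)^3r^{-3/2}$.

\step1 The homogenized far fields. The polynomials $v_{ij}$ and the fundamental solution depend smoothly on the matrix. Hence the coefficients of $v_{ij}^{(L)}-v_{ij}$ are $\lesssim|a_h^{(L)}-a_h|$, and \eqref{eq:G} holds for $G_h^{(L)}-G_h$ with the extra factor $|a_h^{(L)}-a_h|\prec r^{-3/2}$. Proposition \ref{prop:approx} gives $\xi^{(L)}-\xi\prec\ell^3r^{-3/2}$ and
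\[
c_{ij}-c_{ij}^{(L)}=\int g\cdot\nabla\Big(\D^{(L)}(v^{(L)}_{ij}-v_{ij})+(\D^{(L)}-\D)v_{ij}\Big)\prec\ell^3(\ell r^{-3/2}+r^{-1/2})\lesssim\ell^3Lr^{-3/2}.
\]
Together with \eqref{eq:G} and \eqref{eq:uh}, this yields $\nA{u_h^{(L)}-u_h}\prec E$.

\step2 The boundary data. By the product rule, $\|\D w\|_\Sigma\lesssim(\|\phi\|_\Sigma+L^{-1}\|\psi\|_\Sigma)\nA{w}$, and the prefactor is $\prec1$. For $\D^{(L)}-\D$ the corresponding prefactor is $\prec r^{-3/2}$, by Proposition \ref{prop:approx}. Now write $z:=(1+\D^{(L)})u_h^{(L)}-u$ as
\[
z=(1+\D^{(L)})(u_h^{(L)}-u_h)+(\D^{(L)}-\D)u_h+\big((1+\D)u_h-u\big).
\]
We apply Step 1, \eqref{eq:uh} and Proposition \ref{prop:multi} to the three terms and obtain $\|z\|_\Sigma\prec E$.

\step3 Conclusion. Let $\chi$ be a cut-off that vanishes on $Q_{3L/4}$, equals $1$ on $\partial Q_L$ and satisfies $|\nabla\chi|\lesssim1/L$. The function $u^{(L)}-u$ is $a$-harmonic in $Q_L$ and has the same trace as $\chi z$. Comparing energies,
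\begin{equation}\label{eq:ext}
[\nabla(u^{(L)}-u)]_L\lesssim\|z\|_\Sigma\prec E .
\end{equation}
We use \eqref{eq:tail} with $\delta=\frac32(1-\varepsilon)-\beta>0$, and then Theorem \ref{thm:input}(a). With probability at least $1-\exp(-L^{1/C})$, this gives $[\nabla(u^{(L)}-u)]_R\lesssim(\ell/L)^3L^{-\beta}$ for all $R\in[\rr,L]$. Take $\rss:=\rr\ge1$. For $\ell\ge C$ the event $\ell\ge\rr$ has probability at least $\frac12$, so conditioning on it at most doubles the probability of failure. \qed

\subsection{Proof of Proposition \ref{prop:psi}}\label{sec:psi}
\step1 Proof of \eqref{eq:comm}. Write $e_k=(e_k+\nabla\phi_k)-\nabla\phi_k$. By the symmetry of $a$,
\[
p_{ijk}=q_k\cdot\nabla\psi_{ij}+\phi_iq_{kj}-\sigma_{ikj}-\nabla\phi_k\cdot\sigma_ie_j-\nabla\phi_k\cdot p_{ij}.
\]
By \eqref{eq:sigma}, the skew-symmetry of $\sigma$, and \eqref{eq:psi},
\begin{align*}
q_k\cdot\nabla\psi_{ij}&=e_k\cdot a_h\nabla\psi_{ij}-\nabla\cdot(\sigma_k\nabla\psi_{ij}),\\
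\nabla\phi_k\cdot\sigma_ie_j&=\nabla\cdot(\phi_k\sigma_ie_j)+\phi_k\qo_{ij},\\
\nabla\phi_k\cdot p_{ij}&=\nabla\cdot(\phi_kp_{ij})-r^{-2}\phi_k\psi_{ij}.
\end{align*}
These hold in the sense of distributions, as $\phi,\sigma,\psi\in H^1_{\mathrm{loc}}$. Inserting them and $q_{kj}=\qo_{kj}+a_{hjk}$ gives \eqref{eq:comm}.

\step2 The field $H_{ijk}:=p_{ijk}-e_k\cdot a_h\nabla\psi_{ij}-K_{ijk}$ is weakly small. Indeed, Lemma \ref{lem:mass} with $M=1$ gives $(\psi/r,\nabla\psi)\prec1$, and hence $(p,H)\prec1$. We subtract $K_{ijk}$ from \eqref{eq:comm} and convolve with $\Gamma_s$, where $1\le s\le r$. Using Lemma \ref{lem:quad} for the first term, \eqref{eq:first} for the second and \eqref{eq:prod} for the last two, we find
\[
\Gamma_s*H\prec s^{-1/2}+s^{-1/2}+r^{-1}+s^{-1}\lesssim s^{-1/2}.
\]
So Lemma \ref{lem:crit} applies.

\step3 Conclusion. Since $K$ is constant, \eqref{eq:psi} reads
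\[
(r^{-2}-\nabla\cdot a_h\nabla)\psi_{ij}=\partial_kH_{ijk}.
\]
By Step 2 and Lemma \ref{lem:mass} with $b=a_h$ and $M=r^{1/2}$, the equation $(r^{-2}-\nabla\cdot a_h\nabla)w_{ijk}=H_{ijk}$ has a solution with $\nabla w\prec r^{1/2}$. Almost surely, $\psi_{ij}-\partial_kw_{ijk}$ is a tempered distribution in the kernel of $r^{-2}-\nabla\cdot a_h\nabla$, so it vanishes. Thus $\psi\prec r^{1/2}$. It follows that $a_h\nabla\psi$ is weakly small, and so is $p-K=H+a_h\nabla\psi$. \qed

\subsection{Proof of Proposition \ref{prop:multi}}
Write $\phi=\phi^0+\nabla\cdot\phi^1$ and $p-K=p^0+\nabla\cdot p^1$. By Lemma \ref{lem:first} and Proposition \ref{prop:psi},
\[
\Theta:=|\psi|+r|\phi^0|+|\phi^1|+r|p^0|+|p^1|\prec r^{1/2}.
\]

\step1 The residual of the two-scale expansion. For smooth $v$, the product rule and \eqref{eq:sigma} give
\begin{equation}\label{eq:twoscale}
a\nabla(1+\D)v=a_h\nabla v+\nabla\cdot(\sigma_i\partial_iv)+p_{ij}\partial_{ij}v+\psi_{ij}a\nabla\partial_{ij}v,
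\end{equation}
where the divergence of a matrix is taken in its last index. The second term is divergence free by skew-symmetry. The divergence of the third is $r^{-2}\psi_{ij}\partial_{ij}v+(p_{ijk}-K_{ijk})\partial_{ijk}v$, because $K_{ijk}\partial_{ijk}v=0$ by \eqref{eq:K}. Therefore
\begin{equation}\label{eq:res}
\nabla\cdot a\nabla(1+\D)v=\nabla\cdot a_h\nabla v+f_v+\nabla\cdot F_v,
\end{equation}
where
\[
f_v:=r^{-2}\psi_{ij}\partial_{ij}v+p^0_{ijk}\partial_{ijk}v-p^1_{ijk}\cdot\nabla\partial_{ijk}v,\qquad
F_v:=\psi_{ij}a\nabla\partial_{ij}v+p^1_{ijk}\partial_{ijk}v .
\]
Since $r\le L$, we have the pointwise bound
\begin{equation}\label{eq:resbound}
L|f_v|+|F_v|\lesssim r^{-2}\,\Theta\sum_{n=2}^4L^{n-1}|\nabla^nv| .
\end{equation}

\step2 The dual problem. For $\zeta\in\mathcal Z$ let $v:=G_h*\zeta$, and let $V\in L^6$ be the finite energy solution of $-\nabla\cdot a\nabla V=\zeta$. In this step and the next, every quantity is bounded by a random variable that does not depend on $\zeta$. So the bounds $\prec$ hold for the supremum over $\mathcal Z$.

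We use $\nabla^nv=\nabla G_h*\nabla^{n-1}\zeta$ for $|x|\le4L$ and $\nabla^nv=\nabla^nG_h*\zeta$ otherwise, and get
\begin{equation}\label{eq:v}
L^{n-1}|\nabla^nv(x)|\lesssim(1+|x|/L)^{-1-n},\qquad1\le n\le4 .
\end{equation}
Hence $w:=V-(1+\D)v$ has $\nabla w\in L^2(\R^3)$ almost surely. By \eqref{eq:res} it solves $-\nabla\cdot a\nabla w=f_v+\nabla\cdot F_v$. Lemma \ref{lem:lip} with $s=\ell$ and $S\to\infty$, together with \eqref{eq:resbound} and \eqref{eq:v}, gives
\[
[\nabla w]_\ell\lesssim\rr^{3/2}r^{-2}\sum_{t}\Big(1+\frac tL\Big)\Big[\Theta\Big(1+\frac{|x|}L\Big)^{-3}\Big]_t
\prec r^{-3/2}\sum_t\Big(1+\frac tL\Big)^{-1/2},
\]
where $t=\ell,2\ell,4\ell,\dots$. The last sum is $\lesssim\log L$. Since $\int\zeta u=\int\nabla V\cdot a\nabla u=-\int g\cdot\nabla V$, we obtain
\begin{equation}\label{eq:dual}
\int\zeta u+\int g\cdot\nabla(1+\D)v\prec\ell^3r^{-3/2}.
\end{equation}

\step3 The multipoles. The function $v$ is $a_h$-harmonic in $B_{L/2}$. So is its second-order Taylor polynomial $P$ at the origin, and therefore
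\[
P=v(0)+\partial_iv(0)x_i+\sum_{\mathcal J}\partial_{ij}v(0)v_{ij}.
\]
Indeed, the two sides differ by an $a_h$-harmonic multiple of $x_1^2$. As $G_h$ is even, $\int\zeta\partial_iG_h=-\partial_iv(0)$ and $\int\zeta\partial_{ij}G_h=\partial_{ij}v(0)$. The definitions of $u_h$, $\xi$ and $c$ now give
\[
\int\zeta u_h=-\int g\cdot\nabla v-\xi_i\partial_iv(0)+\sum_{\mathcal J}c_{ij}\partial_{ij}v(0)=-\int g\cdot\nabla(v+\D P).
\]
For $z:=u-(1+\D)u_h$ it follows that
\begin{equation}\label{eq:three}
\int\zeta z=\Big(\int\zeta u+\int g\cdot\nabla(1+\D)v\Big)+\int(\nabla\cdot g)\,\D(v-P)-\int\zeta\,\D u_h .
\end{equation}
The last two terms have the form $\int\vartheta\,\D y$, with $\vartheta\in C^1$ supported in a ball $\overline B_t$. Inserting $\phi=\phi^0+\nabla\cdot\phi^1$ and integrating by parts,
\[
\Big|\int\vartheta\,\D y\Big|\lesssim t^3[\Theta]_t\Big(\frac1r+\frac1t\Big)\sup\big(|\vartheta|+t|\nabla\vartheta|\big)\sup_{\operatorname{supp}\vartheta}\big(|\nabla y|+t|\nabla^2y|\big).
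\]
For $\vartheta=\nabla\cdot g$, $y=v-P$ and $t=\ell$, the suprema are $\lesssim1/\ell$ and, by \eqref{eq:v}, $\lesssim(\ell/L)^2$. This term is thus $\prec\ell^3r^{1/2}(1+\ell/r)L^{-2}$. For $\vartheta=\zeta$, $y=u_h$ and $t=2L$, the suprema are $\lesssim1/L$ and, by \eqref{eq:uh}, $\prec(\ell/L)^3$. This term is thus $\prec\ell^3r^{-1/2}L^{-1}$. Since $\ell,r\le L$, both bounds are $\lesssim\ell^3r^{-3/2}$. With \eqref{eq:dual} and \eqref{eq:three},
\begin{equation}\label{eq:weakz}
\sup_{\zeta\in\mathcal Z}\Big|\int\zeta z\Big|\prec\ell^3r^{-3/2}.
\end{equation}

\step4 Conclusion. In $A$, the function $u$ is $a$-harmonic and $u_h$ is $a_h$-harmonic. So \eqref{eq:res} gives $-\nabla\cdot a\nabla z=f_{u_h}+\nabla\cdot F_{u_h}$ there. By \eqref{eq:resbound} and \eqref{eq:uh},
\[
\Big(\fint_A|(Lf_{u_h},F_{u_h})|^2\Big)^{\frac12}\lesssim r^{-2}[\Theta]_{2L}\nA{u_h}\prec(\ell/L)^3r^{-3/2}.
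\]
The claim follows from this, \eqref{eq:weakz} and Lemma \ref{lem:weak}. \qed

\subsection{Proof of Proposition \ref{prop:approx}}
The differences $\delta\phi:=\phi^{(L)}-\phi$, $\delta\sigma:=\sigma^{(L)}-\sigma$ and $\delta\psi:=\psi^{(L)}-\psi$ solve
\begin{align*}
(r^{-2}-\nabla\cdot a\nabla)\delta\phi_i&=-r^{-2}\phi_i&&\text{in }Q_{2L},\\
(r^{-2}-\Delta)\delta\sigma_{ijk}&=-r^{-2}\sigma_{ijk}+\partial_j(a\nabla\delta\phi_i)_k-\partial_k(a\nabla\delta\phi_i)_j&&\text{in }Q_{7L/4},\\
(r^{-2}-\nabla\cdot a\nabla)\delta\psi_{ij}&=\nabla\cdot(\delta\phi_i\,a-\delta\sigma_i)e_j&&\text{in }Q_{3L/2}.
\end{align*}
The energy estimates for the three Dirichlet problems bound the $L^2$ norms of $\phi^{(L)}$, $\sigma^{(L)}$ and $\psi^{(L)}$ by $CL^4$. So the crude bound required in Lemma \ref{lem:mass} holds, and we apply that lemma to the three equations in turn.

As $\phi$ is weakly small, the first gives $(\delta\phi/r,\nabla\delta\phi)\prec r^{-3/2}$ in $Q_{7L/4}$. As $\sigma$ is weakly small, the second then gives $\delta\sigma/r\prec r^{-3/2}$ in $Q_{3L/2}$. The third then gives $(\delta\psi/r,\nabla\delta\psi)\prec r^{-1/2}$ in $Q_{5L/4}$. Finally, by \eqref{eq:sigma},
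\[
(a_h^{(L)}-a_h)e_i=\int\omega\,a\nabla\delta\phi_i-\int\sigma_i\nabla\omega\prec r^{-3/2}+r^{-1/2}L^{-1}+r^{1/2}L^{-2}\lesssim r^{-3/2}.
\]
Here we inserted $\sigma=\sigma^0+\nabla\cdot\sigma^1$ and integrated by parts once more. \qed

\subsection{Proof of Lemmas \ref{lem:crit} and \ref{lem:first}}
For Lemma \ref{lem:crit}, take $f^0:=\Gamma_r*f$ and $f^1:=-\int_0^rs\nabla\Gamma_s*f\ud s$. Then $f=f^0+\nabla\cdot f^1$ and $f^0\prec r^{-1/2}$. We have
\begin{equation}\label{eq:split}
s\nabla\Gamma_s=(s\nabla\Gamma_{s/\sqrt2})*\Gamma_{s/\sqrt2},\qquad\|s\nabla\Gamma_{s/\sqrt2}\|_{L^1}\lesssim1 .
\end{equation}
So the integrand is $\prec\min\{1,s^{-1/2}\}$, and $f^1\prec r^{1/2}$.

For Lemma \ref{lem:first}, apply Lemma \ref{lem:lip} to an $a$-harmonic function with gradient $e_i+\nabla\phi_i$, and let $S\to\infty$. By the ergodic theorem $[e_i+\nabla\phi_i]_1\lesssim\rr^{3/2}$, so $(\nabla\phi,\qo)\prec1$. With Theorem \ref{thm:input}(b) and \eqref{eq:split}, this gives $s\nabla\Gamma_s*(\nabla\phi,\qo)\prec\min\{1,s^{-3/2}\}$ for all $s>0$. Hence
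\[
\phi_i:=-\int_0^\infty s\,\partial_j\Gamma_s*(\nabla\phi_i)_j\ud s,\qquad
\sigma_{ijk}:=\int_0^\infty s\,(\partial_j\Gamma_s*\qo_{ik}-\partial_k\Gamma_s*\qo_{ij})\ud s
\]
are stationary fields with $(\phi,\sigma)\prec1$. For $f\in\{\nabla\phi_i,\qo_i\}$ we have $-\int_0^\infty s\Delta\Gamma_s*f\ud s=f$. Since $\nabla\phi_i$ is curl free and $\qo_i$ is divergence free, it follows that $\phi_i$ has the prescribed gradient and that \eqref{eq:sigma} holds. The second equation in \eqref{eq:sigma} implies $\sigma\in H^1_{\mathrm{loc}}$. The substitution $s\mapsto\sqrt{s^2+t^2}$ shows that $\Gamma_t*(\phi,\sigma)$ is given by the same integrals taken over $(t,\infty)$. It is therefore $\prec t^{-1/2}$. \qed

\subsection{Proof of Lemma \ref{lem:quad}}
Let $\rho:=\sqrt s$, and let $\chi_\rho$ be a standard even mollifier supported in $B_\rho$. Set $N:=\phi_i\qo_k$ and $X:=\chi_\rho*N$. Since $|\Gamma_s-\Gamma_s*\chi_\rho|\lesssim(\rho/s)\Gamma_{2s}$, \eqref{eq:prod} gives
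\begin{equation}\label{eq:q1}
\Gamma_s*(N-X)\prec\rho/s .
\end{equation}

\step1 Localization. Let $a'$ be a copy of $a$ that agrees with $a$ on $B_{2\rho}$ and is conditionally independent of $a$ given $a|_{B_{2\rho}}$. Primes denote quantities evaluated at $a'$. Both $x_n+\phi_n$ and $x_n+\phi_n'$ are $a$-harmonic in $B_{2\rho}$, and so is their difference $w_n:=\phi_n-\phi_n'$. By Caccioppoli's inequality and \eqref{eq:first},
\[
[\nabla w]_\rho\lesssim\rho^{-1}[w]_{2\rho}\prec\rho^{-1}.
\]
In $B_\rho$ we have $N-N'=w_i\qo_k+\phi_i'a\nabla w_k$. Using $\qo_k=\nabla\cdot\sigma_k$ and the Cauchy--Schwarz inequality,
\[
X(0)-X'(0)=-\int\sigma_k\nabla(\chi_\rho w_i)+\int\chi_\rho\phi_i'\,a\nabla w_k\prec\rho^{-1}.
\]
Let $Y$ be the stationary field $Y(x):=\langle X(x)\mid a|_{B_{2\rho}(x)}\rangle$. Then $Y(0)$ is the conditional expectation of $X'(0)$ given $a$. By Jensen's inequality,
\begin{equation}\label{eq:q2}
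X(0)-Y(0)\prec\rho^{-1},\qquad Y(0)\prec1,\qquad\text{and moreover}\quad\langle Y\rangle=\langle N\rangle .
\end{equation}

\step2 Summation. For fixed $y$, the variables $Y(y+z)$, $z\in6\rho\mathbb Z^3$, are independent. For independent centered variables $Z_z$ and $m\ge2$, the Marcinkiewicz--Zygmund inequality gives $\langle|\sum Z_z|^m\rangle^{1/m}\lesssim\sqrt m\,(\sum\langle|Z_z|^m\rangle^{2/m})^{1/2}$. Hence
\begin{align*}
\Gamma_s*(Y-\langle Y\rangle)(0)&=\int_{[0,6\rho)^3}\sum_z\Gamma_s(y+z)\big(Y(y+z)-\langle Y\rangle\big)\ud y\\
&\prec\int_{[0,6\rho)^3}\Big(\sum_z\Gamma_s(y+z)^2\Big)^{\frac12}\ud y\lesssim\rho^{3/2}\|\Gamma_s\|_{L^2}\lesssim(\rho/s)^{3/2}.
\end{align*}
With \eqref{eq:q1}, \eqref{eq:q2} and stationarity, $\Gamma_s*(N-\langle N\rangle)\prec\rho/s+1/\rho+(\rho/s)^{3/2}\lesssim s^{-1/2}$. \qed

\subsection{Proof of Lemma \ref{lem:lip}}
If $y$ is $a$-harmonic in $B_t$ and $1\le s\le t$, then $[\nabla y]_s\lesssim\rr^{3/2}[\nabla y]_t$. This is Theorem \ref{thm:input}(a), after enlarging $s$ to $\min\{\rr,t\}$ if $s<\rr$. For constant coefficients it is classical, with $\rr=1$.

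Let $w_t\in H^1_0(B_t)$ solve the same equation as $w$ in $B_t$, so that $[\nabla w_t]_t\lesssim t[f]_t+[F]_t$. In $B_s$,
\[
w=(w-w_S)+\sum_{t=s,2s,\dots,S/2}(w_{2t}-w_t)+w_s .
\]
Here $w-w_S$ is $a$-harmonic in $B_S$ and $w_{2t}-w_t$ is $a$-harmonic in $B_t$. The claim follows by applying the first estimate to each of them. \qed

\subsection{Proof of Lemma \ref{lem:mass}}
Testing the equation with $\eta^2w$ and using Young's inequality gives
\begin{equation}\label{eq:energy}
\int\eta^2|(w/r,\nabla w)|^2\le C_0\int\eta^2|(rf,F)|^2+C_0\int|\nabla\eta|^2w^2,\qquad C_0=C_0(\lambda).
\end{equation}
Fix $\kappa>0$ with $4C_0\kappa^2\le1$.

\step1 Existence for $U=\R^3$. Let $w_n\in H^1(\R^3)$ be the solution with the data restricted to $B_n$. For the $w_n$ and their differences we may take $\eta=e^{-\kappa|x-x_0|/r}$ in \eqref{eq:energy} and absorb the last term. So the $w_n$ converge almost surely in $H^1_{\mathrm{loc}}$ to a solution $w$, and $\|w\|_{L^2(B_1(x_0))}\lesssim r\|\eta(rf,F)\|_{L^2}\prec r^{5/2}M$ for all $x_0$.

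\step2 The estimate on scale $r$. By stationarity of the ensemble, it suffices to show $[(w/r,\nabla w)]_1\prec M$ when $B_{L/8}\subset U$. Take $\eta=\chi e^{-\kappa|x|/r}$, where $\chi$ is a cut-off for $B_{L/16}$ in $B_{L/8}$. Then
\[
|\nabla\eta|^2\le2\kappa^2r^{-2}\eta^2+Ce^{-\kappa L^\varepsilon/8}\,\mathbf 1_{B_{L/8}} .
\]
The first part is absorbed in \eqref{eq:energy}. The second is smaller than any power of $L$, so it is handled by $w\prec L^{10}M$. Thus $[(w/r,\nabla w)]_S\prec M$, where $S$ is the power of two in $[r,2r)$.

\step3 Smaller scales. For $t\le S$, the inequalities of H\"older and Sobolev give
\[
t[r^{-2}w]_t\le tr^{-2}\Big(\frac St\Big)^{\frac12}\Big(\fint_{B_S}w^6\Big)^{\frac16}\lesssim\Big(\frac tS\Big)^{\frac12}[(w/r,\nabla w)]_S .
\]
Lemma \ref{lem:lip}, with $f-r^{-2}w$ in place of $f$, now yields $[\nabla w]_s\prec M$ for $s=1,2,4,\dots,S$, since its sum has $\lesssim\log L$ terms. By Poincar\'e's inequality on these balls, $[w]_1\lesssim[w]_S+\sum_ss[\nabla w]_s\prec rM$. \qed

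\subsection{Proof of Lemma \ref{lem:weak}}
By scaling we may take $L=1$. Let $W$ be the right-hand side of the claim. For $0<t\le1$ set $A_t:=\{x\in A:\operatorname{dist}(x,\partial A)>t\}$, and let $N:=\sup_tt^6\|z\|_{L^2(A_t)}<\infty$. By Caccioppoli's inequality,
\begin{equation}\label{eq:cacc}
\|\nabla z\|_{L^2(A_{t/2})}\lesssim t^{-1}\|z\|_{L^2(A_{t/4})}+W\lesssim t^{-7}N+W .
\end{equation}
Let $0<\theta\le\frac12$. The mollifier $\chi_{\theta t}$ has $C^3$ norm $\lesssim(\theta t)^{-6}$, so $|\chi_{\theta t}*z|\lesssim(\theta t)^{-6}W$ in $A_t$. Moreover $\|z-\chi_{\theta t}*z\|_{L^2(A_t)}\le\theta t\|\nabla z\|_{L^2(A_{t/2})}$. Multiplying by $t^6$ and using \eqref{eq:cacc}, we get $N\lesssim\theta N+\theta^{-6}W$. For small $\theta$ this gives $N\lesssim W$. Since $\Sigma\subset A_{1/5}$, the claim follows from this and \eqref{eq:cacc}. \qed

\appendix
\section{Necessity of the Condition on the Massive Parameter}\label{app}
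We prove Proposition \ref{prop:sharp}. The reason behind it is that for $\ell\gg r$ the massive corrector misses the fluctuations of the medium on scale $\ell$. These change the dipole by the relative amount $\ell^{-3/2}$.

Assume that the conclusion of Theorem \ref{thm:main} holds for all ensembles with one constant. Choose $\gamma\in(1-\varepsilon,1)$ and $\beta'$ with $\frac32\gamma<\beta'<\beta$. Set $\ell=L^\gamma$ and let $L\to\infty$, so that $r\ll\ell\ll L$. For a scalar function $|b|\le1$ consider
\[
a=(\tfrac12+\tau b)\mathrm{Id},\qquad X(\tau,b):=\fint_{B_L}\nabla(u^{(L)}-u).
\]
For complex $|\tau|\le\frac14$ the corrector problems remain coercive, and the energy estimate gives $|a_h^{(L)}-\frac12\mathrm{Id}|\lesssim|\tau|$. So there is $\tau_0\in(0,\frac14)$, independent of $L$, such that $X$ is holomorphic and bounded by $L^C$ for $|\tau|\le\tau_0$. The derivative $\Lambda(b):=\partial_\tau X(0,b)$ is linear in $b$ and continuous on $L^2((1+|x|)^{-6}\ud x)$.

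\step1 Upper bound. Let $W$ be white noise and $b(x):=\operatorname{sign}W(B_{1/2}(x))$. For real $|\tau|\le\tau_0$ this defines an admissible ensemble. For any $\delta>0$, outside an event of superpolynomially small probability we have $\rss\le L^\delta$ and \eqref{eq:main} with $R=L$. Hence
\[
\langle|X(\tau,b)|^2\rangle^{1/2}\lesssim M:=(\ell/L)^3L^{-\beta'}.
\]
For $|\tau|\le\tau_0/2$, the function $X$ is within $M$ of its Taylor polynomial of degree $C\log L$. Bernstein's inequality for polynomials on $[-\tau_0/2,\tau_0/2]$ therefore gives $\langle|\Lambda(b)|^2\rangle^{1/2}\lesssim M\log L$.

The deterministic function $\bar b:=\langle b\,W(B_{2\ell})\rangle$ equals $c_0\mathbf 1_{B_{2\ell}}*\mathbf 1_{B_{1/2}}$ with a universal $c_0>0$. It is radial, constant on $B_\ell$ and supported in $B_{3\ell}$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:upper}
|\Lambda(\bar b)|=|\langle\Lambda(b)W(B_{2\ell})\rangle|\lesssim\ell^{3/2}M\log L=o\big((\ell/L)^3\big).
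\end{equation}

\step2 Lower bound. Let dots denote $\partial_\tau$ at $\tau=0$ for the medium $(\frac12+\tau\bar b)\mathrm{Id}$. At $\tau=0$ all correctors vanish and $u^{(L)}=u=u_0:=G*\nabla\cdot g$, where $G=1/(2\pi|x|)$. So $\dot u^{(L)}-\dot u$ is harmonic in $Q_L$, and $\Lambda(\bar b)$ is its gradient at the origin. As in \eqref{eq:ext}, boundary data with $\|\cdot\|_\Sigma=o((\ell/L)^3)$ contribute $o((\ell/L)^3)$ to it. We call such data negligible.

The energy estimates give
\[
\big\|(\dot\phi^{(L)}/r,\ \nabla\dot\phi^{(L)},\ \dot\sigma^{(L)}/r,\ \dot\psi^{(L)}/r^2,\ \nabla\dot\psi^{(L)}/r)\big\|_{L^2}\lesssim\ell^{3/2}.
\]
Thus $|\dot a_h^{(L)}|+\|\dot\phi^{(L)}\|_\Sigma+L^{-1}\|\dot\psi^{(L)}\|_\Sigma\lesssim(\ell/L)^{3/2}$. Moving the gradient onto $g$, we also get $|\dot\xi^{(L)}|\lesssim r\ell^2$ and $|\dot c^{(L)}|\lesssim r\ell^3$. As $r\ll\ell\ll L$, the boundary data of $\dot u^{(L)}$ are negligible.

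On the other hand, $\dot u=G*\nabla\cdot(\bar b\nabla u_0)$ and $\|\bar b\nabla u_0\|_{L^1}\lesssim\ell^3$. Hence $\|\dot u-\mu\cdot\nabla G\|_\Sigma\lesssim(\ell/L)^4$, where $\mu:=\int\bar b\nabla u_0$. For $t\ge\ell$ we have $\nabla^2G*\mathbf 1_{B_t}=-\frac23\mathrm{Id}$ in $B_t$, and so $\int_{B_t}\nabla u_0=-\frac23\int g$. Since $\bar b$ is a superposition of such indicators, $\mu=-\frac23\bar b(0)\int g$, and $|\mu|\gtrsim\ell^3$.

Finally, the harmonic extension of $\partial_iG$ from $\partial Q_L$ to $Q_L$ is odd in $x_i$, even in the other variables, and negative for $x_i>0$. By Hopf's lemma and scaling, its gradient at the origin is $-c_1L^{-3}e_i$ with a universal $c_1>0$. Therefore $\Lambda(\bar b)=c_1L^{-3}\mu+o((\ell/L)^3)$, which contradicts \eqref{eq:upper}. \qed

\end{document}
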